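# Relative metrics beyond Euclidean space: sharp thresholds in $L^r$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hästö determined the pairs $(p,q)$ for which $\|x-y\|/(\|x\|^p+\|y\|^p)^{q/p}$ is a metric on Euclidean space. We extend this theorem to $L^r$, where Ptolemy's inequality fails. Let $1<r\le2$ and $0<q\le1$. Hästö's whole range of $p$ gives metrics on $L^r$ exactly when $q\le(r-1)^2$, and at least one $p$ does exactly when $q\le2(r-1)^2$. In particular, $\|x-y\|/(\|x\|+\|y\|)$ is a metric for the $L^r$ or Schatten $r$-norm exactly when $1+1/\sqrt2\le r\le2$.

## 1. Known and new results

Let $X$ be a real normed space and let $M:(0,\infty)^2\to(0,\infty)$ be symmetric. Put
$$\rho_M(x,y)=\frac{\|x-y\|}{M(\|x\|,\|y\|)}.$$
"Metric on $X$" means metric on $X\setminus\{0\}$.

For $0<p\le\infty$ and $q>0$, write $\rho_{p,q}$ for $\rho_M$ with $M=A_p^q$. Here $A_p(a,b)=((a^p+b^p)/2)^{1/p}$ and $A_\infty=\max$. For these weights the origin can be included by continuity, with $\rho_{p,q}(0,0)=0$.

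Call $(p,q)$ *admissible* if
$$0<q\le1,\qquad p\ge\max\{1-q,\,(2-q)/3\}.$$
Call $M$ *$k$-moderate* if, for every $b$, the function $M(a,b)$ is nondecreasing in $a$ and $a^{-k}M(a,b)$ is nonincreasing in $a$.

### Previous results

**Theorem H** (Hästö [5, Theorems 1.1 and 3.1]).

1. $\rho_{p,q}$ is a metric on Euclidean $\mathbb R^n$, $n\ge1$, if and only if $(p,q)$ is admissible.
2. If $M$ is $1$-moderate, then $\rho_M$ is a metric on a nonzero inner product space if and only if it is a metric on $\mathbb R$.

Part 1 contains the results for $q=1$, $p\ge1$ of Li [8], Day (see [5]) and Barrlund [3]. The case $p=q=1$ is the multiplicative metric studied by Klamkin and Meir [7]. Later work treats the geometry of these metrics [6], criteria on the real line [4], and chordal metrics on Ptolemaic metric spaces [10].

Hästö passes from the line to higher dimensions using Ptolemy's inequality. By Schoenberg's theorem [9], that inequality holds in a normed space only if the norm comes from an inner product. To my knowledge, Theorem H is still the best result on $\rho_{p,q}$, and no $\rho_{p,q}$ was known to be a metric for any other norm.

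### New results

Throughout, $L^r$ denotes a real space $L^r(\mu)$ of dimension at least two. Inadmissible pairs already fail on a line, so only admissible pairs matter.

**Theorem 1.** If $r=1$ or $2<r\le\infty$, no $\rho_{p,q}$ is a metric on $L^r$. If $1<r\le2$ and $0<q\le1$, the following hold.

**(a)** $\rho_{p,q}$ is a metric on $L^r$ for every admissible $p$ if and only if
$$q\le(r-1)^2.$$
This condition is also necessary and sufficient for the single value $p=\infty$.

**(b)** $\rho_{p,q}$ is a metric on $L^r$ for at least one $p$ if and only if
$$q\le2(r-1)^2.$$
This condition is also necessary and sufficient for each single value $p\in[1,2-q]$.

The case $r=2$ of (a) is Hästö's main theorem. Sufficiency in (a) comes from a sharp extension of Theorem H(2).

**Theorem 2.** Let $1<r\le2$ and let $M$ be $(r-1)^2$-moderate. Then $\rho_M$ is a metric on $L^r$ if and only if it is a metric on $\mathbb R$. For $r<2$, the exponent $(r-1)^2$ cannot be increased.

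Sufficiency in (b) holds in all $2$-uniformly convex spaces.

**Theorem 3.** Suppose that $0<\kappa\le1$ and
$$\|x+y\|^2+\|x-y\|^2\ge2\|x\|^2+2\kappa\|y\|^2\qquad(x,y\in X).\tag{1}$$
Then $\rho_{p,q}$ is a metric on $X$ whenever $0<q\le2\kappa^2$ and $1\le p\le2-q$.

Ball, Carlen and Lieb [2] show that (1) holds with $\kappa=r-1$ for $L^r$ and for the Schatten $r$-norm, when $1<r\le2$.

**Corollary 4.** On $L^r$, and on $n\times n$ matrices ($n\ge2$) with the Schatten $r$-norm, the distance $\|x-y\|/(\|x\|+\|y\|)$ is a metric if and only if $1+1/\sqrt2\le r\le2$.

Finally, in Hästö's own setting the growth hypothesis can be removed entirely.

**Theorem 5.** Theorem H(2) holds for every symmetric $M:(0,\infty)^2\to(0,\infty)$.

Theorem 1 does not decide the individual admissible pairs with $(r-1)^2<q\le2(r-1)^2$ and either $p<1$ or $2-q<p<\infty$. It decides all other pairs. Of Theorem H, the proofs use only part 1 for $n=1$.

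**Notation.** For $x,y,z\in X$ we write
$$a=\|x\|,\quad b=\|y\|,\quad c=\|z\|,\qquad d=\|x-y\|,\quad d_1=\|x-z\|,\quad d_2=\|z-y\|.$$

## 2. Two Ptolemy inequalities for $L^r$

**Proposition 6.** Let $1<r\le2$, $k=(r-1)^2$ and $x,y,z\in L^r\setminus\{0\}$.

**(i)** If $c\ge\max\{a,b\}$, then $c^kd\le b^kd_1+a^kd_2$.

**(ii)** If $b<c<a$ and $f$ is the affine function with $f(c)=c^k$ and $f(a)=a^k$, then
$$f(c)\,d\le f(b)\,d_1+f(a)\,d_2.$$

For $r=2$, both statements are Ptolemy's inequality. We prove them by constructing two linear functionals with which to test $x-z$ and $z-y$.

*Proof.* In (i) we may assume $c>\max\{a,b\}$, by dilating $z$ slightly. By approximation with simple functions and a small perturbation, we may also assume that the space is $\ell_r^m$ and that $x,y$ are linearly independent. Put
$$e=(x-y)/d,\qquad N(s)=\|y+se\|\quad(0\le s\le d).$$
The function $N$ is positive, convex and $C^1$, and it is smooth off a finite set. All second derivatives below are taken off a finite set.

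**Step 1: a differential inequality.** We use Hölder's inequality as in the proof of (1) in [2]. Summing over the indices with $e_i\ne0$,
$$1=\sum|e_i|^r\le\Big(\sum|y_i+se_i|^{r-2}e_i^2\Big)^{r/2}N^{r(2-r)/2}.$$
Hence $(N^r)''\ge r(r-1)N^{r-2}$, which says that
$$NN''\ge(r-1)(1-N'^2).\tag{2}$$

**Step 2: a base point and a weight.** Choose functionals $\phi,\psi_0$ of norm one with $\phi(e)=1$ and $\psi_0(z)=c$. We now choose a functional $\psi$ with $\|\psi\|\le1$, and a minimizer $s_0$ of $N(s)-s\psi(e)$ on $[0,d]$.

In case (i), take $\psi=\psi_0$ and any minimizer $s_0$.

In case (ii), there is a unique $s_c\in(0,d)$ with $N(s_c)=c$. We have $N\le c$ on $[0,s_c]$ and $N'(s_c)>0$.

- If $\psi_0(e)\le N'(s_c)$, take $\psi=\psi_0$. By convexity we can choose $s_0\le s_c$.
- Otherwise take $\psi=\big(N'(s_c)/\psi_0(e)\big)\psi_0$ and $s_0=s_c$.

Put $w=y+s_0e$ and $n=\|w\|\le c$. In all cases,
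$$\psi(z-w)\ge c-n,\qquad \psi(z-y)\ge0.\tag{3}$$
Indeed, both inequalities hold for $\psi_0$, and we rescale $\psi_0$ only when $n=c$. In case (i) we also have $\psi(z-x)\ge0$. Minimality of $s_0$ gives
$$(\psi(e)-N'(s_0))(s-s_0)\le0\qquad(0\le s\le d).\tag{4}$$

In case (i), let $\Phi(\xi)=\xi^k$. In case (ii), let $\Phi(\xi)=f(\xi)$ for $\xi\le c$ and $\Phi(\xi)=\xi^k$ for $\xi\ge c$. Then, for $\xi>0$,
$$0<\xi\Phi'(\xi)\le k\Phi(\xi).\tag{5}$$
On the affine piece this holds because $kf(\xi)-\xi f'$ is nonincreasing, and is nonnegative at $c$ since $f'\le kc^{k-1}$.

Define the increasing function
$$t(s)=\int_{s_0}^s\Phi'(N(\sigma))\,d\sigma,$$
and put $t_1=-t(0)\ge0$ and $t_2=t(d)\ge0$.

**Step 3: the two functionals.** Let $r'=r/(r-1)\ge2$. We claim that
$$\|\Phi(n)\phi-t_1\psi\|_{r'}\le\Phi(b),\qquad \|\Phi(n)\phi+t_2\psi\|_{r'}\le\Phi(a).\tag{6}$$

Define $g$ on $[-t_1,t_2]$ by $g(t(s))=\Phi(N(s))$. It is positive and $C^1$, with $g'(t(s))=N'(s)$. By (5) and (2),
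$$gg''=\frac{\Phi(N)}{\Phi'(N)}N''\ge\frac{NN''}{k}\ge(r'-1)(1-g'^2).$$
So $G=g^{r'}$ satisfies $G''\ge F(G)$, where $F(\xi)=r'(r'-1)\xi^{1-2/r'}$.

Let $U(t)=\|\Phi(n)\phi+t\psi\|_{r'}^{r'}$. Since $\|\psi\|_{r'}\le1$, Hölder's inequality gives
$$U''=r'(r'-1)\sum|\Phi(n)\phi_i+t\psi_i|^{r'-2}\psi_i^2\le F(U).$$

Put $V=U-G$. Then $V$ is $C^1$ and $V(0)=0$. Since $\operatorname{sgn}(\phi_i)|\phi_i|^{r'-1}=e_i$,
$$V'(0)=r'\Phi(n)^{r'-1}\big(\psi(e)-N'(s_0)\big).$$
By (4), $tV'(0)\le0$ on $[-t_1,t_2]$.

The function $F$ is nondecreasing, and it is Lipschitz on $[\min G,\infty)$. Therefore $V''\le CV_+$ for some constant $C$, where $V_+=\max\{V,0\}$. Integrating twice gives
$$V_+(t)\le C|t|\,\Big|\int_0^tV_+\Big|.$$
Gronwall's lemma yields $V\le0$. At the two endpoints this is (6).

**Step 4: conclusion.** Put $\nu=(c^k-n^k)/(c-n)$ in case (i), and $\nu=f'$ in case (ii). In both cases $\nu>0$ and
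$$\Phi(n)+\nu(c-n)=c^k.$$

Suppose that the values of $N$ at the two ends of an interval $I$ are at most $\xi_0$ and $\xi_1$ respectively, with $\xi_0\ne\xi_1$. Then $N$ lies below the affine interpolant of these bounds. Since $k\le1$,
$$\int_IkN^{k-1}\ge|I|\,\frac{\xi_1^k-\xi_0^k}{\xi_1-\xi_0}.$$

In case (i), apply this on $[0,s_0]$ and on $[s_0,d]$, with bounds $n$ and $c$. This gives $t_1\ge\nu s_0$ and $t_2\ge\nu(d-s_0)$.

In case (ii), $\Phi'(N)=\nu$ on $[0,s_c)$. Apply the estimate on $[s_c,d]$, with bounds $c$ and $a$. This gives $t_1=\nu s_0$ and $t_2\ge\nu(d-s_0)$.

Now apply the functionals in (6) to $x-z$ and $z-y$ respectively. We use (3), the identity $dw=s_0x+(d-s_0)y$, and in case (i) the inequality $\psi(z-x)\ge0$:
$$\begin{aligned}
\Phi(b)d_1+\Phi(a)d_2&\ge\Phi(n)d+t_1\psi(z-x)+t_2\psi(z-y)\\
&\ge\Phi(n)d+\nu\big(s_0\psi(z-x)+(d-s_0)\psi(z-y)\big)\\
&=d\big(\Phi(n)+\nu\psi(z-w)\big)\ \ge\ c^kd.\qquad\square
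\end{aligned}$$

### The equivalence in Theorem 2

A metric on $L^r$ restricts to a metric on a line. Conversely, suppose that $\rho_M$ is a metric on $\mathbb R$ and that $M$ is $k$-moderate, with $k=(r-1)^2$. We must show
$$d\le\alpha d_1+\beta d_2,\qquad\text{where}\quad\alpha=\frac{M(a,b)}{M(a,c)},\quad\beta=\frac{M(a,b)}{M(c,b)}.$$
By symmetry, assume $b\le a$.

If $c\le b$, then $\alpha,\beta\ge1$, and the ordinary triangle inequality suffices.

If $c\ge a$, then $\alpha\ge(b/c)^k$ and $\beta\ge(a/c)^k$, so Proposition 6(i) applies.

If $b<c<a$, then $1\le\beta\le(a/c)^k=f(a)/f(c)$. Hence $\beta=1+\lambda(a-c)$ with $0\le\lambda\le f'/f(c)$. The triangle inequality for $\rho_M$ on $\mathbb R$ gives $a-b\le\alpha(a-c)+\beta(c-b)$, that is, $\alpha\ge1-\lambda(c-b)$. It therefore suffices to prove
$$d\le(1-\lambda(c-b))\,d_1+(1+\lambda(a-c))\,d_2.$$
This is the ordinary triangle inequality at $\lambda=0$, and it is Proposition 6(ii) at $\lambda=f'/f(c)$. The right side is affine in $\lambda$, so the inequality holds in between. $\square$

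Sharpness is proved in Section 4.

## 3. Uniformly convex spaces

We reduce Theorem 3 to a plane carrying two Euclidean norms.

**Lemma 7.** Let $X$ be finite-dimensional and satisfy (1), and let $u,v\in X$. There are quadratic forms $Q_1,Q_2$ with $0\le Q_i\le\|\cdot\|^2$ and
$$Q_1(u)=\|u\|^2,\qquad Q_2(v)=\|v\|^2,\qquad Q_1\ge\kappa Q_2,\qquad Q_2\ge\kappa Q_1.$$

*Proof.* Let $Q$ be a quadratic form with $0\le Q\le\|\cdot\|^2$, and put $H=\|\cdot\|^2-\kappa Q\ge0$. By (1),
$$H(x+y)+H(x-y)-2H(x)\ge2\kappa(\|y\|^2-Q(y))\ge0.$$
So $H$ is convex. Since $H(tx)=t^2H(x)$, the function $\sqrt H$ is a seminorm.

Given $w\in X$, the Hahn–Banach theorem provides a linear functional $\ell$ with $\ell^2\le H$ and $\ell(w)^2=H(w)$. The form $\widetilde Q=\kappa Q+\ell^2$ then satisfies $\kappa Q\le\widetilde Q\le\|\cdot\|^2$ and $\widetilde Q(w)=\|w\|^2$.

Start from $P_0=0$ and apply this construction alternately with $w=u$ and $w=v$. We obtain forms with $\kappa P_i\le P_{i+1}\le\|\cdot\|^2$. Put
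$$Q_1^{(m)}=\frac1m\sum_{i=1}^mP_{2i-1},\qquad Q_2^{(m)}=\frac1m\sum_{i=1}^mP_{2i}.$$
These forms take the required values at $u$ and $v$. They satisfy $Q_2^{(m)}\ge\kappa Q_1^{(m)}$ and $Q_1^{(m)}\ge\kappa(Q_2^{(m)}-P_{2m}/m)$. Take the limit along a convergent subsequence. $\square$

The next lemma uses a mixed-derivative test for the triangle inequality, of the kind studied on the line in [4]. Here the test is applied along a circle.

**Lemma 8.** Let $q>0$, $1\le p\le2-q$, $q/2\le\sigma\le1$ and $M=A_p^q$. On $\mathbb C$, put $|\xi+i\zeta|_\sigma=(\xi^2+\sigma\zeta^2)^{1/2}$. Let $x,y,z\in\mathbb C$ with $x\ne y$, let $a,b$ be arbitrary positive numbers, and put
$$c^*=\frac{b|x-z|+a|z-y|}{|x-y|}.$$
Then
$$\frac{|x-y|_\sigma}{M(a,b)}\le\frac{|x-z|_\sigma}{M(a,c^*)}+\frac{|z-y|_\sigma}{M(c^*,b)}.$$

*Proof.* By continuity, assume that $x,y,z$ are not collinear. On their circumcircle, take the arc from $x$ to $y$ that avoids $z$. Choose a point $o$ on this arc with $|x-o|/|y-o|=a/b$. By Ptolemy's theorem, $(|x-o|,|y-o|,|z-o|)$ is proportional to $(a,b,c^*)$. Since $M$ is homogeneous, we may replace $(a,b,c^*)$ by these three distances.

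After a similarity, $o=0$ and the rest of the circle is $\{e^{is}\sin s:0<s<\pi\}$. The parameter of $z$ lies between those of $x$ and $y$. In the new coordinates, the second norm of $e^{i\omega}$ is a constant multiple of
$$h(\omega)=\big(1-(1-\sigma)\sin^2(\omega-\omega_0)\big)^{1/2}$$
for some $\omega_0$. The chords of the circle are given by
$$e^{it}\sin t-e^{is}\sin s=e^{i(s+t)}\sin(t-s).$$

So we must prove $R(s_1,s_3)\le R(s_1,s_2)+R(s_2,s_3)$ for $0<s_1<s_2<s_3<\pi$, where
$$R(s,t)=\frac{h(s+t)\sin(t-s)}{(\sin^ps+\sin^pt)^{q/p}}.$$
Since $R(s,s)=0$,
$$R(s_1,s_2)+R(s_2,s_3)-R(s_1,s_3)=\int_{s_1}^{s_2}\!\int_{s_2}^{s_3}R_{st}\,dt\,ds.$$
It therefore suffices to show that $R_{st}\ge0$ for $s<t$.

Put $\theta=t-s$, $\eta=(h'/h)(s+t)$, $W=\sin^ps+\sin^pt$, and
$$u=\frac{\sin^ps\,\cot s}{W},\qquad v=\frac{\sin^pt\,\cot t}{W}.$$
Then
$$(\log R)_s=\eta-\cot\theta-qu,\qquad(\log R)_t=\eta+\cot\theta-qv,$$
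$$(\log R)_{st}=\eta'+\csc^2\theta+pq\,uv.$$
With $S=u+v$ and $T=u-v$, this gives
$$\frac{R_{st}}R=1+\frac{h''}h-q\eta S-qT\cot\theta+\frac{q(p+q)}4(S^2-T^2).\tag{7}$$

Direct differentiation gives $h''+h=\sigma/h^3$. Writing $\tau=\sin^2(s+t-\omega_0)$, we also have
$$h^4(1+2\eta^2)=1-2\sigma(1-\sigma)\tau-(1-\sigma)^2\tau^2\le1.$$
Hence $1+h''/h=\sigma/h^4\ge q/2+q\eta^2$. Since $1\le p+q\le2$, equation (7) yields
$$\frac{R_{st}}{qR}\ge\Big(\eta-\frac S2\Big)^2+\frac12\big(1-2T\cot\theta-T^2\big).$$

The last bracket equals $(\tan\frac\theta2-T)(\cot\frac\theta2+T)$. With $\varphi=(s+t)/2$, the addition formulas give
$$\tan\frac\theta2-T=\frac{\cos\varphi\,(\sin^{p-1}t-\sin^{p-1}s)}{W\cos(\theta/2)},\qquad
\cot\frac\theta2+T=\frac{\sin\varphi\,(\sin^{p-1}s+\sin^{p-1}t)}{W\sin(\theta/2)}.$$
The second expression is positive. The first is nonnegative, because $p\ge1$ and $\sin t-\sin s=2\cos\varphi\sin(\theta/2)$. Thus $R_{st}\ge0$. $\square$

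**Proof of Theorem 3.** Let $x,y,z$ be distinct and nonzero. Apply Lemma 7 in their span, with $u=z$ and $v=x-y$.

The forms $Q_1,Q_2$ have the same kernel. On the quotient by this kernel they define Euclidean norms $|\cdot|=\sqrt{Q_1}$ and $|\cdot|'=\sqrt{Q_2}$, with $\kappa\le Q_2/Q_1\le1/\kappa$. The images of $x$ and $y$ are distinct, because $|x-y|'=d$.

We have $|z|=c$, $|x|\le a$ and $|y|\le b$. Ptolemy's inequality for $|\cdot|$ therefore gives
$$c\le c^*:=\frac{b|x-z|+a|z-y|}{|x-y|}.$$

The images of $x,y,z$ lie in an affine plane. (If the quotient is a line, embed it in a plane and keep the two norms proportional.) Diagonalizing $Q_2$ with respect to $Q_1$ identifies this plane with $\mathbb C$, so that $|\cdot|'$ is a multiple of $|\cdot|_\sigma$ with $\kappa^2\le\sigma\le1$. Since $q/2\le\kappa^2$, Lemma 8 applies. As $M=A_p^q$ is increasing and $|\cdot|'\le\|\cdot\|$, we obtain
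$$\frac d{M(a,b)}\le\frac{|x-z|'}{M(a,c^*)}+\frac{|z-y|'}{M(c^*,b)}\le\frac{d_1}{M(a,c)}+\frac{d_2}{M(c,b)}.\qquad\square$$

## 4. Sharpness and the proof of Theorem 1

**Lemma 9.** Suppose that $\rho_{p,q}$ is a metric on $\ell_r^2$, where $1\le r\le\infty$. Then $1<r\le2$ and $q\le2(r-1)^2$. If $p=\infty$, then $q\le(r-1)^2$.

*Proof.* For $r\le2$, take $u=2^{-1/r}(1,1)$, $v=2^{-1/r}(1,-1)$ and $\gamma=r-1$. For $r>2$, take $u=(1,0)$, $v=(0,1)$ and $\gamma=0$. In both cases,
$$\|u\pm\varepsilon v\|=\|v\pm\varepsilon u\|=:E(\varepsilon)=1+\tfrac12\gamma\varepsilon^2+o(\varepsilon^2).$$

Fix $\lambda>\gamma/2$. For small $\varepsilon>0$, put
$$x=u+\varepsilon v,\qquad y=u-\varepsilon v,\qquad z=(1+\lambda\varepsilon^2)u.$$
Then $a=b=E(\varepsilon)$, $d=2\varepsilon$ and $d_1=d_2=\varepsilon E(\lambda\varepsilon)$. Also $c/a=1+(\lambda-\gamma/2)\varepsilon^2+o(\varepsilon^2)$.

The triangle inequality for $\rho_{p,q}$ reads $A_p(1,c/a)^q\le E(\lambda\varepsilon)$. Comparing the coefficients of $\varepsilon^2$ gives
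$$q_*(\lambda-\gamma/2)\le\gamma\lambda^2/2,$$
where $q_*=q/2$ if $p<\infty$ and $q_*=q$ if $p=\infty$. This is impossible when $\gamma=0$. When $\gamma>0$, the choice $\lambda=\gamma$ gives $q_*\le\gamma^2$. $\square$

**Proof of Theorem 1.** The space $L^r$ contains $\ell_r^2$ isometrically, so Lemma 9 gives all the necessity statements.

Suppose that $q\le(r-1)^2$ and that $(p,q)$ is admissible. Then $A_p^q$ is $q$-moderate, hence $(r-1)^2$-moderate. By Theorem H(1), $\rho_{p,q}$ is a metric on $\mathbb R$. The equivalence in Theorem 2 makes it a metric on $L^r$. This proves (a).

Sufficiency in (b) is Theorem 3 with $\kappa=r-1$. The interval $[1,2-q]$ is nonempty because $q\le1$. $\square$

**Sharpness in Theorem 2.** Let $(r-1)^2<q\le1$. The weight $A_\infty^q$ is $q$-moderate and gives a metric on $\mathbb R$. By Lemma 9, it does not give a metric on $L^r$. $\square$

**Proof of Corollary 4.** Take $p=q=1$ in Theorem 3 and Lemma 9. For Schatten norms, the diagonal matrices supply the copy of $\ell_r^2$. $\square$

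## 5. Proof of Theorem 5

Necessity follows by restriction to a line. For sufficiency we reduce to equality cases of the triangle and Ptolemy inequalities. A reduction of this kind is used for a different purpose in [1].

Let $x,y,z$ lie in an inner product space, labelled so that $a\ge b\ge c>0$. The vector $(A,B,C)=(\|y-z\|,\|x-z\|,\|x-y\|)$ lies in the cone $\mathcal K\subset\mathbb R^3$ on which the following four linear forms are nonnegative:
$$F_1=A+C-B,\quad F_2=aA+cC-bB,\quad F_3=A+B-C,\quad F_4=bB+cC-aA.$$

The real triples $(\pm a,\pm b,\pm c)$ give four vectors in $\mathcal K$:

| triple | $(A,B,C)$ | vanishing forms |
|---|---|---|
| $(a,b,c)$ | $v_0=(b-c,\ a-c,\ a-b)$ | $F_1,F_2$ |
| $(-a,b,c)$ | $v_1=(b-c,\ a+c,\ a+b)$ | $F_2,F_3$ |
| $(a,-b,c)$ | $v_2=(b+c,\ a-c,\ a+b)$ | $F_3,F_4$ |
| $(a,b,-c)$ | $v_3=(b+c,\ a+c,\ a-b)$ | $F_4,F_1$ |

We claim that these vectors generate $\mathcal K$. The four forms have rank three, so $\mathcal K$ is generated by its extreme rays. On each extreme ray, two linearly independent forms vanish. There are three possibilities.

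- The pair appears in the table. Then the ray is spanned by the corresponding $v_i$. The only $v_i$ that can be zero is $v_0$, when $a=b=c$, and in that case $F_1,F_2$ are dependent.
- $F_1=F_3=0$. Then $A=0$ and $B=C$. The conditions $F_2,F_4\ge0$ force $b=c$, and the ray is spanned by $v_1$.
- $F_2=F_4=0$. Then $C=0$ and $aA=bB$. The conditions $F_1,F_3\ge0$ force $a=b$, and the ray is spanned by $v_3$.

This proves the claim.

For fixed $a,b,c$, each of the three triangle inequalities for $\rho_M$ is a homogeneous linear inequality in $(A,B,C)$. If $\rho_M$ is a metric on $\mathbb R$, these inequalities hold at $v_0,\dots,v_3$. They therefore hold on all of $\mathcal K$. $\square$

The proof of sufficiency uses only the triangle and Ptolemy inequalities. It therefore applies in every Ptolemaic metric space, with norms replaced by distances to a base point.
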